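\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{main-theorem}{Main theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{num}{}[section]
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\PL}{\mathcal P_{\Lambda}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Perm}{\operatorname{Per}_{\rm mult}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\head}[1]{\underline{{\bf #1.}}\ }

\begin{document}
\title{Prequantization and exactness of symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kostant-type theorem for all symplectic groupoids, with no assumption of connectivity, properness or separation. It contains the theorem of Crainic and Zhu on source-simply connected groupoids, and frees it of its Hausdorff hypothesis. We then show that their companion theorem on the Van Est map is false without that hypothesis. For regular Poisson structures on closed oriented three-manifolds the hypothesis is even necessary, and we express it through the growth of the symplectic area in Reeb components.
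\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The prequantization meant in the title is the multiplicative one of Weinstein and Xu \cite{WX}. Over a symplectic groupoid one asks for a circle bundle with prescribed curvature, as Kostant does over a symplectic manifold \cite{Ko}, but the bundle should itself be a groupoid. Exactness is the parallel question in which the circle is replaced by the real line and the bundle is required to be trivial. Crainic and Zhu \cite{CZ} answered both questions for source-simply connected groupoids, in part under the assumption that the groupoid is Hausdorff. Our aim is to find out what holds without these restrictions.

For a Lie groupoid $G$ over $P$ we write $\alpha,\beta,u,m$ for the source, target, unit and multiplication, and $G_p$ for the manifold of composable $p$-tuples. The base and the $\alpha$-fibers are Hausdorff and second countable, but $G$ need not be Hausdorff. A form $\Omega$ on $G$ is multiplicative if $m^*\Omega=pr_1^*\Omega+pr_2^*\Omega$; this forces $u^*\Omega=0$. A symplectic groupoid is a Lie groupoid with a multiplicative symplectic form.

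\begin{defi}
Let $T$ be $\R/\Z$ or $\R$. A \emph{$T$-prequantization} of $(G,\Omega)$ is a principal $T$-bundle $\pi:\tilde G\to G$ equipped with
\begin{enumerate}
\item[(i)] a Lie groupoid structure over $P$ for which $\pi$ is a morphism and $(e+v)(e'+v')=ee'+v+v'$ for all $v,v'\in T$;
\item[(ii)] a multiplicative connection form $\theta$ with $d\theta=\pi^*\Omega$.
\end{enumerate}
For $T=\R/\Z$ we simply speak of a \emph{prequantization}.
\end{defi}

For a closed 2-form $\omega$, let $\Per(\omega)\subset\R$ be the group of its integrals over smooth singular 2-cycles; $\omega$ is \emph{integral} if $\Per(\omega)\subset\Z$.

An integrable Poisson manifold $(P,\Lambda)$ has a source-simply connected symplectic groupoid $(\Sigma_s(P),\Omega)$, and period groups
\[ \mathcal P_{\Lambda,x}=\Per(\Omega|_{\alpha^{-1}(x)}),\qquad x\in P .\]
Seen as a Jacobi manifold, $P$ also has a contact monodromy groupoid $\Sigma_c(P)$, which is an extension of $\Sigma_s(P)$ by the groups $\R/\mathcal P_{\Lambda,x}$. The bivector $\Lambda$ is a 2-cocycle of the algebroid $T^*P$. It is called \emph{integrable} if its class is in the image of the Van Est map $H^2_{\rm diff}(\Sigma_s(P))\to H^2(T^*P)$. The following is proved in \cite{CZ} (Theorems 2, 3 and 4 of the arXiv version).
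\begin{enumerate}
\item[(CZ1)] If $\PL=0$, then $\Sigma_c(P)$ is smooth and, with its contact form, is an $\R$-prequantization of $\Sigma_s(P)$.
\item[(CZ2)] $\Sigma_s(P)$ is prequantizable if and only if $\PL\subset P\times\Z$. If $\Sigma_s(P)$ is Hausdorff, this is equivalent to the integrality of $\Omega$.
\item[(CZ3)] If $\Sigma_s(P)$ is Hausdorff, then $\Lambda$ is integrable $\iff$ $\Omega$ is exact $\iff$ $\PL=0$.
\end{enumerate}
Crainic \cite{Cr2} extended these results to closed multiplicative 2-forms, keeping the same hypotheses. Another construction of the prequantization of $\Sigma_s(P)$ is in \cite{BCZ}. For proper groupoids, Laurent-Gengoux and Xu \cite{LX}, building on work of Behrend and Xu \cite{BX}, gave an integrality criterion for a weaker notion of prequantization, in which an auxiliary 2-form on the base is allowed.

To treat an arbitrary groupoid we need more cycles. Let $C_q(X)$ be the group of smooth singular $q$-chains in $X$, with boundary $\partial$. Let $\delta:C_q(G_p)\to C_q(G_{p-1})$ be the alternating sum of the face maps:
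\begin{align*}
\delta(g_1,g_2)&=(g_2)-(g_1g_2)+(g_1),\\
\delta(g_1,g_2,g_3)&=(g_2,g_3)-(g_1g_2,g_3)+(g_1,g_2g_3)-(g_1,g_2).
\end{align*}

\begin{defi}\label{mult-per}
The group of \emph{multiplicative periods} $\Perm(\Omega)$ consists of the integrals $\int_S\Omega$ over those $S\in C_2(G)$ for which there are $c\in C_1(G_2)$ and $e\in C_0(G_3)$ with $\partial S=-\delta c$ and $\partial c=\delta e$.
\end{defi}

\begin{main-theorem}\label{main1}
A symplectic groupoid $(G,\Omega)$ is prequantizable if and only if $\Perm(\Omega)\subset\Z$.
\end{main-theorem}

We also classify the prequantizations. The more connected the $\alpha$-fibers are, the fewer cycles one has to test.

\begin{main-theorem}\label{main2}
Let $(G,\Omega)$ be a symplectic groupoid, Hausdorff or not.
\begin{enumerate}
\item[(i)] If the $\alpha$-fibers are connected, then $\Perm(\Omega)=\Per(\Omega)$. Hence $G$ is prequantizable if and only if $\Omega$ is integral.
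\item[(ii)] If $G=\Sigma_s(P)$, then $\Per(\Omega)$ is the group generated by all the $\mathcal P_{\Lambda,x}$.
\end{enumerate}
\end{main-theorem}

In particular, the Hausdorff hypothesis can be deleted from (CZ2). Examples \ref{ex-circle} and \ref{ex-heis} show that neither connectivity assumption can be dropped.

It is natural to expect that the hypothesis can be deleted from (CZ3) as well. A part of this is true.

\begin{main-theorem}\label{main3}
For any integrable Poisson manifold $(P,\Lambda)$:
\begin{enumerate}
\item[(i)] $\Lambda$ is integrable if and only if $\Omega$ is exact;
\item[(ii)] $\PL=0$ if and only if all periods of $\Omega$ vanish.
\end{enumerate}
\end{main-theorem}

Theorem \ref{th3} below adds a necessary and sufficient condition for passing from (ii) to (i). That some condition is needed is the content of our last result.

\begin{main-theorem}\label{main4}
Let $\Lambda$ be a nowhere vanishing Poisson structure without spherical leaves on a closed connected oriented 3-manifold $P$. Then $P$ is integrable, $\PL=0$, $\Sigma_c(P)$ is Hausdorff, and
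\[ \Lambda \text{ is integrable}\iff \Sigma_s(P)\text{ is Hausdorff}. \]
Every such manifold carries a structure of this kind for which $\Lambda$ is not integrable, and remains so under $C^1$-small changes of the leafwise symplectic form.
\end{main-theorem}

Theorem \ref{th4} decides between the two cases by a condition on symplectic areas. Three is the lowest dimension in which (CZ3) can fail, since $\Sigma_s(P)$ is Hausdorff for Poisson surfaces \cite{MT}. In higher dimensions, and for non-compact $P$, we have only the criterion of Theorem \ref{th3}, which is not expressed directly in terms of $\Lambda$.

Section \ref{sec-chains} contains three lemmas on non-Hausdorff manifolds. Each of the next four sections states one of the main theorems in a sharper form and proves it. Examples are collected at the end.

\medskip
\emph{Comment on the methods.} Describing a connection by its holonomy cochain is the idea of Cheeger and Simons \cite{ChS}. Main theorem \ref{main1} is a version of it for the nerve of $G$ relative to $P$, and the non-relative complex appears in \cite{LX}. Normalizing the holonomy along the units in order to obtain a groupoid structure, as we do for Main theorem \ref{main2}(i), is the idea of Weinstein and Xu \cite{WX}. The variation of symplectic area and the role of vanishing cycles in separation questions go back to \cite{AH,CF2,MT}; see also \cite{HL}. A failure in degree one of a related cohomological statement over a non-Hausdorff base is noted in \cite[\S4.2.3]{Me}.

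\section{Chains and submersions}\label{sec-chains}

\begin{num}\head{Potentials}
In this section manifolds need not be Hausdorff, so partitions of unity are not available. Stokes' formula, homotopy invariance and barycentric subdivision for smooth chains do not depend on them.

Let $\Gamma\subset\R$ be any subgroup and $T=\R/\Gamma$. Cochains are homomorphisms $C_q(X)\to T$. In particular, a 0-cochain is a function $X\to T$ with no regularity at all. As $T$ is divisible, a homomorphism into $T$ extends from any subgroup. Hence a cochain that vanishes on cycles is a coboundary. By subdivision, a 1-cocycle that vanishes on all paths near each point is zero.

A \emph{potential} of a closed 2-form $\omega$ is a 1-cochain $h$ such that
\[ h(\partial S)=\int_S\omega \quad\text{in } T,\ \text{ for all } S\in C_2(X). \]
By divisibility, a potential exists if and only if $\Per(\omega)\subset\Gamma$.
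\end{num}

\begin{lemma}\label{bundle}
Let $\Gamma$ be $\Z$ or $0$. For each potential $h$ of $\omega$, the set $X\times T$ has a unique structure of smooth principal $T$-bundle with connection whose parallel transport along a path $c$ is
\[ (c(0),v)\mapsto (c(1),v-h(c)). \]
Its curvature is $\omega$. Conversely, a principal $T$-bundle with a connection of curvature $\omega$ takes this form in any set-theoretic trivialization. An equivariant map over the identity that commutes with parallel transport is smooth and preserves the connections.
\end{lemma}

\begin{proof}
On a coordinate ball $U$ choose $\eta_U$ with $d\eta_U=\omega$. Then $h-\int\eta_U$ is a cocycle on $U$, hence equals $f_U\circ\partial$ for some $f_U:U\to T$. For paths $c$ in $U\cap V$ we have $(f_U-f_V)(\partial c)=\int_c(\eta_V-\eta_U)$. So $f_U-f_V$ is smooth, with differential $\eta_V-\eta_U$. Therefore the fiber coordinates $z_U=v+f_U$ define a smooth bundle, and the forms $dz_U+\eta_U$ glue to a connection with the stated transport and curvature.

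For the converse, pull the bundle back to a 2-simplex and apply the usual holonomy formula. The last assertion, and with it uniqueness, holds because radial transport in a coordinate ball produces a smooth local section.
\end{proof}

\begin{num}\head{Submersions with a section}
Let $f:X\to Y$ be a submersion with a smooth section $\sigma$ and Hausdorff fibers $F_y$. It need not be a fibration. A \emph{box} is an open subset of $X$ identified with a product of balls $V\times B$, where $V\subset Y$ is open and $f$ is the projection. Boxes cover $X$. We use the following observation repeatedly.
\begin{quote}
$(*)$ A 1-cocycle on a box that vanishes on the paths in the slices $\{y\}\times B$ has the form $\kappa\circ f\circ\partial$, with $\kappa:V\to T$. It vanishes near $(y,b)$ if and only if $\kappa$ is constant near $y$. This condition does not depend on $b$.
\end{quote}
\end{num}

\begin{lemma}\label{deg1}
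Assume that the fibers are connected. Let $\varphi$ be a 1-cocycle on $X$ that vanishes on the paths in $\sigma(Y)$ and on the 1-cycles in the fibers. Then $\varphi=k\circ\partial$ for a function $k$ with $k\circ\sigma=0$.
\end{lemma}

\begin{proof}
Put $k(z)=\varphi(c)$, where $c$ is any 1-chain in the fiber of $z$ with $\partial c=z-\sigma(f(z))$. The cocycle $\varphi'=\varphi-k\circ\partial$ vanishes on all paths in the fibers and in $\sigma(Y)$. By $(*)$, the set of points of $F_y$ near which $\varphi'$ vanishes is open and closed in $F_y$. It contains $\sigma(y)$, because in a box around $\sigma(y)$ the vanishing on $\sigma(Y)$ makes $\kappa$ constant near $y$. So it is all of $F_y$, and $\varphi'=0$.
\end{proof}

\begin{lemma}\label{deg2}
Assume that the fibers are connected and simply connected. If $\omega$ is a closed 2-form on $X$ with $\sigma^*\omega=0$, then $\Per(\omega)$ is generated by the groups $\Per(\omega|_{F_y})$.
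\end{lemma}

\begin{proof}
Let $\Gamma$ be the group they generate. Choose a potential $h_y$ of $\omega|_{F_y}$ for each $y$. Call a potential on an open set $W\subset X$ \emph{adapted} if it agrees with $h_y$ on the paths in $W\cap F_y$, for all $y$.

Adapted potentials exist on any box. Indeed, take a primitive $\eta$ of $\omega$ on the box. On each slice, $h_y-\int\eta$ is the coboundary of a function. These functions together form a function $e$ on the box, and $\int\eta+e\circ\partial$ is adapted.

Two adapted potentials on a box differ by a cocycle as in $(*)$. Hence a germ of adapted potential at $(y,b)$ extends to $V'\times B$ for some neighborhood $V'$ of $y$, and the germs of the extension along $\{y\}\times B$ are uniquely determined. In other words, the germs of adapted potentials at the points of $F_y$ form a covering space of $F_y$.

At $\sigma(y)$ there is exactly one germ that vanishes on the paths in $\sigma(Y)$: since $\sigma^*\omega=0$, a potential restricts on $\sigma(V)$ to a coboundary, which can be removed by a suitable $\kappa$. As $F_y$ is simply connected, this germ extends to a unique section of the covering. We obtain a germ $\mathfrak h(z)$ at every $z\in X$.

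Call $z$ \emph{regular} if a single adapted potential represents $\mathfrak h$ at all points near $z$. Suppose that an adapted potential on a box $V\times B$ represents $\mathfrak h$ at one point of each slice. Then it does so on the whole box, by uniqueness of continuation along the slices. This shows that $\sigma(y)$ is regular. It also shows that if $(y,b)$ is regular, then so is every $(y,b')$. Thus the regular points of $F_y$ form a non-empty open and closed subset, and all points are regular.

So $X$ is covered by open sets carrying potentials that represent $\mathfrak h$. On an overlap two of them differ by a cocycle that vanishes locally, hence they agree. They define a cochain $h$ on the 1-simplices subordinate to the cover. Any 2-cycle is homologous to a cycle $S$ subordinate to the cover, and $\int_S\omega=h(\partial S)=0$ in $T$. Therefore $\Per(\omega)\subset\Gamma$. The other inclusion is clear.
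\end{proof}

\section{Prequantization I: arbitrary symplectic groupoids}

\begin{num}\head{The theorem of this section}
Consider the complex
\[ \CC_n=\bigoplus_{p\geq1}C_{n-p}(G_p),\qquad D=\delta+(-1)^{p-1}\partial, \]
where $\delta$ is set equal to zero for $p=1$. It is the chain complex of the nerve of $G$ relative to $P$. On $\CC_3=C_2(G)\oplus C_1(G_2)\oplus C_0(G_3)$ we have
\[ D(S,c,e)=(\partial S+\delta c,\ \delta e-\partial c). \]
Hence $\Perm(\Omega)$ is the set of values of $I(S,c,e)=\int_S\Omega$ on the 3-cycles. Isomorphisms of prequantizations are understood to be equivariant, to cover the identity, and to preserve the product and the connection.
\end{num}

\begin{theorem}\label{th1}
Let $\Omega$ be a closed multiplicative 2-form on a Lie groupoid $G$, let $\Gamma$ be $\Z$ or $0$, and let $T=\R/\Gamma$. Then $(G,\Omega)$ has a $T$-prequantization if and only if $\Perm(\Omega)\subset\Gamma$. In that case the isomorphism classes of $T$-prequantizations form a torsor under $H^2(\CC;T)$.
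\end{theorem}

\begin{num}\head{Proof of Theorem \ref{th1}}
Since $T$ is divisible, $\Perm(\Omega)\subset\Gamma$ holds if and only if $I=b\circ D$ in $T$ for some homomorphism $b:\CC_2\to T$. Write $b=(h,k)$, with $h$ a 1-cochain on $G$ and $k:G_2\to T$. The equation $I=b\circ D$ then reads
\begin{equation}\label{system}
h \text{ is a potential of }\Omega,\qquad h\circ\delta=k\circ\partial,\qquad k\circ\delta=0 .
\end{equation}
We show that the solutions of \eqref{system} correspond to $T$-prequantizations with a set-theoretic trivialization.

Given a solution, let $\tilde G=G\times T$ be the bundle with connection $\theta$ provided by Lemma \ref{bundle}, and put
\begin{equation}\label{product}
(g,v)(g',v')=(gg',\,v+v'+k(g,g')).
\end{equation}
This is a map $pr_1^*\tilde G\otimes pr_2^*\tilde G\to m^*\tilde G$ of principal bundles over $G_2$. Let $c=(c_1,c_2)$ be a path in $G_2$. Transporting along $c$ and then multiplying adds $-h(c_1)-h(c_2)+k(c(1))$ to $v+v'$. Multiplying and then transporting adds $k(c(0))-h(c_1c_2)$. These agree precisely when $h(\delta c)=k(\partial c)$. By Lemma \ref{bundle}, the second equation in \eqref{system} therefore says that the product is smooth and that $\theta$ is multiplicative.

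The third equation says that the product is associative. It implies that $k(1_{\beta(g)},g)=k(1_{\beta(g)},1_{\beta(g)})$ and $k(g,1_{\alpha(g)})=k(1_{\alpha(g)},1_{\alpha(g)})$. Hence $\tilde G$ is a groupoid with units $(1_x,-k(1_x,1_x))$.

Units and inverses are smooth. Indeed, if $e$ is a smooth local section over the units, then $ee=e+w$ with $w$ smooth, and the unit is $e-w$. If $e$ and $e'$ are smooth local sections over $g$ and $g^{-1}$, then $ee'=1+w$ with $w$ smooth, and $e^{-1}=e'-w$. So $\tilde G$ is a $T$-prequantization.

Conversely, trivialize a $T$-prequantization as a set. Lemma \ref{bundle} gives $h$, formula \eqref{product} defines $k$, and the same computations give \eqref{system}.

Changing the trivialization by $f:G\to T$ replaces $(h,k)$ by $(h+f\circ\partial,\,k+f\circ\delta)=b+f\circ D$. Thus isomorphism classes correspond to solutions of $I=b\circ D$ modulo coboundaries. These form a torsor under $H^2(\CC;T)$. \qed
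\end{num}

\section{Prequantization II: connected source fibers}

\begin{num}\head{The theorem of this section}
We now prove Main theorem \ref{main2}, together with the corresponding form of the classification. As $u$ has the left inverse $\alpha$, the group $H^1(G,P;T)$ is the kernel of $u^*:H^1(G;T)\to H^1(P;T)$.
\end{num}

\begin{theorem}\label{th2}
Let $\Omega$ be a closed multiplicative 2-form on a Lie groupoid $G$ with connected $\alpha$-fibers.
\begin{enumerate}
\item[(i)] $\Perm(\Omega)=\Per(\Omega)$, and $H^2(\CC;T)\cong H^1(G,P;T)$.
\item[(ii)] If the $\alpha$-fibers are also simply connected, then $\Per(\Omega)$ is generated by the groups $\Per(\Omega|_{\alpha^{-1}(x)})$, and $H^1(G,P;T)=0$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{complete}
Let $G$ be as in the theorem, and let $\Gamma\subset\R$ be any subgroup. Every potential $h$ of $\Omega$ that vanishes on the paths in $u(P)$ is part of a solution $(h,k)$ of \eqref{system}.
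\end{lemma}

\begin{proof}
The cochain $\varphi=h\circ\delta$ on $G_2$ is a cocycle, because $\Omega$ is multiplicative. It vanishes on paths of the form $(1,c)$ or $(c,1)$, since $\delta$ takes these to paths of units.

Consider the submersion $pr_2:G_2\to G$, with the section $g'\mapsto(1_{\beta(g')},g')$. Its fiber over $g'$ is $\alpha^{-1}(\beta(g'))$, which is connected. Choose a smooth path $g'_\tau$ from $g'$ to $1_{\alpha(g')}$ in the $\alpha$-fiber of $g'$. Then
\[ g\mapsto \big(gg'(g'_\tau)^{-1},\,g'_\tau\big) \]
is a homotopy from the inclusion of the fiber of $pr_2$ to the map $g\mapsto(gg',1)$. So $\varphi$ vanishes on the cycles in that fiber. By Lemma \ref{deg1}, $\varphi=k\circ\partial$ for some $k$.

Next, $k\circ\delta\circ\partial=h\circ\delta\circ\delta=0$, so $k\circ\delta$ is constant along paths in $G_3$. A point $(g_1,g_2,g_3)$ is determined by the three arrows $g_1g_2g_3$, $g_2g_3$, $g_3$, which lie in one $\alpha$-fiber. It can therefore be joined to a point $(1_x,1_x,1_x)$, where $k\circ\delta$ vanishes.
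\end{proof}

\begin{num}\head{Proof of Theorem \ref{th2}}
Taking $c=0$ and $e=0$ in Definition \ref{mult-per} gives $\Per(\Omega)\subset\Perm(\Omega)$. For the converse let $\Gamma=\Per(\Omega)$, and choose a potential $h$. Since $u^*\Omega=0$, the cochain $h-(u\alpha)^*h$ is again a potential, and it vanishes on the paths of units. By Lemma \ref{complete}, the equation $I=b\circ D$ has a solution with values in $\R/\Gamma$. Hence $\Perm(\Omega)\subset\Gamma$.

The 2-cocycles of $\CC$ are the solutions of \eqref{system} for $\Omega=0$. Send such a cocycle $(h,k)$ to $[h]\in H^1(G;T)$. The second equation, evaluated on paths $(1,1)$, shows that $u^*[h]=0$. Conversely, if $u^*[h]=0$, then $h-(u\alpha)^*h$ represents $[h]$, and Lemma \ref{complete} completes it to a cocycle of $\CC$.

If $[h]=0$, we may subtract a coboundary and assume that $h=0$. Then $k$ is constant along paths, so $k(g,g')=\kappa(\alpha(g'))$ with $\kappa$ locally constant on $P$. It follows that $(h,k)=f\circ D$ for $f=\kappa\circ\alpha$. This proves (i).

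Part (ii) is Lemma \ref{deg2} and Lemma \ref{deg1}, applied to $\alpha$ and its section $u$. \qed
\end{num}

\section{The Van Est map I: general discussion}

\begin{num}\head{The theorem of this section}
From now on we abbreviate $\Sigma_s(P)$ and $\Sigma_c(P)$ to $\Sigma_s$ and $\Sigma_c$. We write $\pi:\Sigma_c\to\Sigma_s$ for the projection and $\theta$ for the contact form. Part (ii) of Main theorem \ref{main3} is contained in Theorem \ref{th2}. Part (i) is contained in the following.
\end{num}

\begin{theorem}\label{th3}
For an integrable Poisson manifold $(P,\Lambda)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda$ is integrable.
\item[(ii)] $\Omega$ is exact.
\item[(iii)] $\PL=0$, and $\pi$ has a smooth section.
\item[(iv)] $\PL=0$, and for each $x\in P$ there is a function $a\in C^\infty(\Sigma_s)$ with $a(1_x)\neq0$ such that $\pi$ has a smooth section over $\{a\neq0\}$.
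\end{enumerate}
\end{theorem}

When $\Sigma_s$ is Hausdorff, a bump function satisfies the second condition in (iv), and we recover (CZ3).

\begin{num}\head{Proof of Theorem \ref{th3}}
We recall two facts \cite{Cr1,CZ}, neither of which involves separation. First, a normalized smooth 2-cocycle $c$ on $\Sigma_s$ defines a groupoid $\Sigma_s\ltimes_c\R$, whose algebroid is the central extension of $T^*P$ by the Van Est image of $c$. Secondly, two central extensions of $T^*P$ by $\R$ are isomorphic if and only if their cocycles are cohomologous. The algebroid of $\Sigma_c$ is the extension defined by $\Lambda$.

(i)$\Rightarrow$(iii). If the Van Est image of $c$ is cohomologous to $\Lambda$, then $\Sigma_s\ltimes_c\R$ is a source-simply connected integration of the algebroid of $\Sigma_c$. So it is isomorphic to $\Sigma_c$ as an extension of $\Sigma_s$. Hence $\PL=0$, and $g\mapsto(g,0)$ is a section.

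(iii)$\Rightarrow$(i) and (ii). After adding a function pulled back by $\alpha$, the section $\sigma$ maps units to units. The formula $\sigma(g)\sigma(g')=\sigma(gg')+c(g,g')$ defines a normalized smooth cocycle with $\Sigma_c\cong\Sigma_s\ltimes_c\R$, which gives (i). Also $\Omega=d(\sigma^*\theta)$ by (CZ1).

(ii)$\Rightarrow$(iii). Let $\Omega=d\eta$. Then $\PL=0$, and (CZ1) applies. Subtracting the closed form $\alpha^*u^*\eta$, we may assume that $u^*\eta=0$. The connection $\theta-\pi^*\eta$ is flat, and the unit section is parallel for it. Choose a set-theoretic trivialization that extends the unit section. The transport is then given by a real 1-cocycle. This cocycle vanishes on the paths of units, and on the cycles in the simply connected $\alpha$-fibers. By Lemma \ref{deg1} it is a coboundary. So there is a global parallel section, which is necessarily smooth.

(iii)$\Rightarrow$(iv). Take $a=1$.

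(iv)$\Rightarrow$(iii). Call a smooth function $a$ \emph{good} if $\pi$ has a smooth section over $\{a\ne0\}$. Let $g\in\Sigma_s$ have source $x$, and let $a$ be good with $a(1_x)\neq0$. Choose a local bisection of $\Sigma_c$ through a lift of $g$, defined on a neighborhood $U$ of $x$. Choose also $\rho\in C^\infty_c(U)$ with $\rho(x)=1$. Left translation by the bisection is an isomorphism of principal bundles defined over $\beta^{-1}(U)$, and it carries $1_x$ to $g$. Translating $a\cdot\beta^*\rho$ and extending by zero, we get a good function that does not vanish at $g$.

A section over $\{a\neq0\}$ is the same as a smooth function $F$ on $\pi^{-1}\{a\ne0\}$ with $F(e+v)=F(e)+v$. If $\chi:\R\to[0,\infty)$ is smooth and vanishes near $0$, then $\chi(a)F$ extends smoothly by zero to $\Sigma_c$.

The groupoids $\Sigma_s$ and $\Sigma_c$ are second countable, since each is the union of the powers of a second countable neighborhood of its units. Hence there are sequences of smooth functions $a_n\geq0$ on $\Sigma_s$ and $H_n$ on $\Sigma_c$ such that the $a_n$ have no common zero and
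\[ H_n(e+v)=H_n(e)+a_n(\pi e)\,v. \]
Take countably many compact coordinate cubes whose interiors cover $\Sigma_c$. Choose $\epsilon_n>0$ so that $\epsilon_n\pi^*a_n$ and $\epsilon_nH_n$ have $C^n$-norm at most $2^{-n}$ on the first $n$ cubes. Then $F=\sum\epsilon_nH_n/\sum\epsilon_n\pi^*a_n$ is smooth and satisfies $F(e+v)=F(e)+v$. Its zero set is a smooth section. \qed
\end{num}

\section{The Van Est map II: three-manifolds}

\begin{num}\head{The theorem of this section}
A nowhere vanishing Poisson structure on a 3-manifold is the same as a foliation $\F$ by surfaces together with a leafwise area form $\omega$. A \emph{Reeb component} is a solid torus $\RR\subset P$ that is homeomorphic, as a foliated space, to Reeb's model. Its boundary is a leaf. Its interior leaves are planes, and they are parametrized by a circle.

A meridian $\gamma_0$ of $\partial\RR$ can be pushed to closed loops $\gamma_t$ in the nearby interior leaves, where $t\geq0$ is a smooth transverse coordinate. For $t>0$ let $A(t)$ be the symplectic area of the disc bounded by $\gamma_t$ in its leaf.
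\end{num}

\begin{theorem}\label{th4}
Let $\Lambda$ be a nowhere vanishing Poisson structure without spherical leaves on a closed connected oriented 3-manifold $P$. Then $P$ is integrable, $\PL=0$, and $\Sigma_c$ is a Hausdorff Lie groupoid. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda$ is integrable.
\item[(ii)] $\Omega$ is exact.
\item[(iii)] $\Sigma_s$ is Hausdorff.
\item[(iv)] In every Reeb component, $|A'(t)|\to\infty$ as $t\to0$.
\end{enumerate}
Moreover, suppose that $\F$ has a Reeb component. Then, among the leafwise area forms on $\F$, those that satisfy these conditions and those that violate them both form sets with non-empty $C^1$-interior.
\end{theorem}

Every closed oriented 3-manifold has a transversely oriented foliation with a Reeb component \cite{Li,CC}. By Reeb's global stability theorem, such a foliation of a connected manifold has no spherical leaf. So Theorem \ref{th4} implies Main theorem \ref{main4}.

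Nothing is lost by excluding spheres. If one leaf is a sphere, then $P$ fibers over the circle by spheres, and their area has a critical point. The monodromy vanishes there \cite{CF2}, so $\PL\neq0$.

\begin{num}\label{fences}\head{Areas of vanishing loops}
In this subsection $P$ is any 3-manifold, compact or not, and $\Lambda$ is nowhere vanishing and has no spherical leaves. The leaves are oriented surfaces, so they have trivial $\pi_2$. Therefore $P$ is integrable \cite{CF1}.

We identify the algebroid of $\Sigma_s$ with $T^*P$ so that right-invariant vector fields satisfy
\begin{equation}\label{moment}
\Omega(\overrightarrow{\xi},\,\cdot\,)=\beta^*\xi .
\end{equation}
We fix the sign of $\omega$ so that $\Omega$ restricts to $\beta^*\omega$ on the $\alpha$-fibers. Then $\PL=0$, and Theorem \ref{th2} gives $\Per(\Omega)=0$.

The anchor integrates to a surjective submersion $p:\Sigma_s\to\Mon(\F)$ onto the monodromy groupoid of $\F$. Its kernel $K$ is an embedded bundle of Lie groups. The Lie algebras of these groups are the conormal lines $\nu^*_x$. The map $p$ makes $\alpha^{-1}(x)$ a principal $K_x$-bundle over the universal cover of the leaf, which is contractible. So $K_x$ is connected and simply connected, and
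\[ \exp:\nu^*\rmap K \]
is an isomorphism of bundles of Lie groups.

Let $\widetilde{\exp}(\xi)\in\Sigma_c$ be the endpoint of the horizontal lift, starting at a unit, of the path $\exp(\tau\xi)$, $0\leq\tau\leq1$. Since $\theta$ is multiplicative, the map $(\xi,v)\mapsto\widetilde{\exp}(\xi)+v$ is an isomorphism $\nu^*\times\R\cong\pi^{-1}(K)$.

Let $J$ be an interval containing $0$. A \emph{fence} is a smooth map $\gamma:\R/\Z\times J\to P$ such that:
\begin{itemize}
\item each loop $\gamma_t=\gamma(\cdot,t)$ lies in a leaf, and is contractible in that leaf when $t\neq0$;
\item the curve $x_t=\gamma_t(0)$ is transverse to $\F$.
\end{itemize}
For $t\ne0$, let $A(t)$ be the integral of $\omega$ over any null-homotopy of $\gamma_t$ in its leaf. Let $\nu_t$ be the conormal covector at $x_t$ with $\nu_t(\dot x_t)=1$.
\end{num}

\begin{lemma}\label{fence}
For any fence there are a smooth function $\kappa$ on $J$ and a smooth curve $\tilde g_t\in\Sigma_c$, $t\in J$, with the following properties. The curve $g_t=\pi(\tilde g_t)$ satisfies $p(g_t)=[\gamma_t]$. For $t\neq0$, the function $A$ is smooth and
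\begin{equation}\label{gt}
g_t=\exp(\lambda(t)\nu_t),\qquad \tilde g_t=\widetilde{\exp}(\lambda(t)\nu_t)-A(t),\qquad \lambda=A'+\kappa .
\end{equation}
If $\Omega$ is exact, there is a smooth function $\Phi$ on $J\times\R$ such that
\begin{equation}\label{ode}
A(t)=\Phi(t,A'(t))\qquad\text{for all } t\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth family of covectors $\xi(\tau,t)$ whose image under the anchor is $\partial_\tau\gamma$. Integrating these cotangent paths, we get a smooth family of paths $g(\cdot,t)$ in $\alpha^{-1}(x_t)$, starting at $1_{x_t}$, with $\beta\circ g=\gamma$. Put $g_t=g(1,t)$. Let $\tilde g_t$ be the endpoint of the horizontal lift of $g(\cdot,t)$ that starts at the unit.

For $t\neq0$ we have $g_t\in K$, so $g_t=\exp(\lambda(t)\nu_t)$ with $\lambda$ smooth. Put $e(\tau,t)=\exp(\tau\lambda(t)\nu_t)$. The cycle $\ell_t=g(\cdot,t)-e(\cdot,t)$ bounds a 2-chain $S_t$ in $\alpha^{-1}(x_t)$. Projecting $S_t$ to the universal cover of the leaf shows that
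\begin{equation}\label{area}
\int_{S_t}\Omega=A(t).
\end{equation}
The holonomy formula now gives the expression for $\tilde g_t$.

Let $[t_1,t_2]\subset J\setminus\{0\}$. The two rectangles $g$ and $-e$ over $[0,1]\times[t_1,t_2]$ form a chain $Z$ with $\partial Z=\ell_{t_1}-\ell_{t_2}$. By \eqref{moment},
\[ \Omega(\partial_\tau g,\partial_tg)=\xi(\partial_t\gamma),\qquad \Omega(\partial_\tau e,\partial_te)=\lambda(t). \]
Put $\kappa(t)=\int_0^1\xi(\partial_t\gamma)\,d\tau$, which is smooth on all of $J$. Since $\Per(\Omega)=0$, we get
\[ A(t_1)-A(t_2)=\int_Z\Omega=\int_{t_1}^{t_2}(\kappa-\lambda)\,dt . \]
So $A$ is smooth for $t\neq0$, and $\lambda=A'+\kappa$.

Finally, if $\Omega=d\eta$, then \eqref{area} gives $A(t)=\int_{\ell_t}\eta$. Thus \eqref{ode} holds with
\[ \Phi(t,y)=\int_{g(\cdot,t)}\eta-\int_{\tau\mapsto\exp(\tau(y+\kappa(t))\nu_t)}\eta . \qedhere \]
\end{proof}

\begin{num}\head{Reeb components}
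We return to the hypotheses of Theorem \ref{th4}. Note that $\F$ is transversely oriented.

Let $\RR$ be a Reeb component. Choose a tubular neighborhood of $\partial\RR$ whose fibers are transverse to $\F$. Parametrize one fiber by $t\mapsto x_t$, with $t>0$ inside $\RR$. Cut $\partial\RR$ along a simple meridian $\gamma_0$ through $x_0$, and lift the resulting annulus to the leaf through $x_t$, for $t\in[0,t_0]$. The lifted annulus is bounded by $\gamma_t$ and $\gamma_{\psi(t)}$. Here $\psi$ is the holonomy of a longitude, directed so that $\psi(t)<t$ for $t>0$. The loops $\gamma_t$ form the \emph{meridian fence} of $\RR$.

Let $B(t)$ be the integral of $\omega$ over the lifted annulus, oriented so that its boundary is $\gamma_{\psi(t)}-\gamma_t$. Then
\begin{equation}\label{rec}
A(\psi(t))=A(t)+B(t)\qquad (t>0).
\end{equation}
The function $B$ is smooth on $[0,t_0]$, and $|B(0)|$ is the area of $\partial\RR$. We orient $\gamma_0$ so that $B(0)>0$, and put $E=[\psi(t_0),t_0]$.
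\end{num}

\begin{lemma}\label{growth}
We have $A(t)\to+\infty$ as $t\to0$. The functions $(A\circ\psi^n)'$ converge uniformly on $E$ to a function $\phi$ with $\int_E\phi=-B(0)$, and $\phi$ depends continuously on $\omega$ in the $C^1$ topology. If $\phi<0$ on $E$, then $A'(t)\to-\infty$. If $\phi$ takes a positive value, then $A'$ has zeros accumulating at $0$.
\end{lemma}

\begin{proof}
The intervals $\psi^n(E)$ have disjoint interiors and cover $(0,t_0]$. By \eqref{rec},
\begin{equation}\label{sum}
A\circ\psi^n=A+\sum_{j<n}B\circ\psi^j\qquad\text{on } E.
\end{equation}
Since $B\circ\psi^j\to B(0)>0$ uniformly, the first assertion follows.

Next we use Denjoy's distortion estimate. Let $L$ be a Lipschitz constant for $\log\psi'$. The oscillation of $\log(\psi^j)'$ on $E$ is at most $L\sum_i|\psi^i(E)|\leq Lt_0$. Hence
\[ \sup_E(\psi^j)'\leq e^{Lt_0}\,|\psi^j(E)|/|E|, \]
and the right-hand side is summable in $j$. So the derivative of \eqref{sum} converges uniformly to
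\[ \phi=A'+\sum_{j\geq0}(B'\circ\psi^j)\,(\psi^j)' . \]
The functions $A'|_E$ and $B'$ depend continuously on $\omega$ in the $C^1$ topology, and therefore so does $\phi$. Also $\int_E\phi=-\lim B(\psi^n(t_0))=-B(0)$.

Finally, $A'\circ\psi^n=(A\circ\psi^n)'/(\psi^n)'$, and the denominator is positive and tends to $0$ uniformly. If $\phi<0$, this gives $A'\to-\infty$. If $\phi$ takes a positive value, then it changes sign, and so does $A'$ on $\psi^n(E)$ for all large $n$.
\end{proof}

We need Novikov's theorem on vanishing cycles (\cite{No}; see also \cite[Ch.~9]{CC}), in the following form.
\begin{quote}
\emph{Let $\F$ be a smooth transversely oriented codimension-one foliation of a closed oriented 3-manifold. Let $\eta_t$, $t\in[0,\epsilon)$, be the transverse displacements of a leafwise loop $\eta_0$. Assume that $\eta_0$ is not contractible in its leaf, while for $t>0$ the path $\eta_t$ is closed and contractible in its leaf. Then the leaf of $\eta_0$ bounds a Reeb component, whose interior contains $\eta_t$ for small $t>0$.}
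\end{quote}

\begin{lemma}\label{limits}
Let $q$ be a limit of units in $\Sigma_s$ or in $\Sigma_c$, whose image in $\Mon(\F)$ is not a unit. Then there are a Reeb component with meridian fence $\gamma$, positive numbers $t_n\to0$, and a conjugate $q'$ of $q$, such that $1_{x_{t_n}}\to q'$ and the image of $q'$ in $\Mon(\F)$ is $[\gamma_0]^r$ for some integer $r\neq0$.
\end{lemma}

\begin{proof}
Let $1_{y_n}\to q$, so that $y_n\to y=\alpha(q)=\beta(q)$. Let $g$ be an arrow from $y$ to a point of a transversal $N$. Since $\alpha:\beta^{-1}(N)\to P$ is a submersion, there are arrows $g_n\to g$ from $y_n$ to points $z_n\in N$. Then $1_{z_n}\to gqg^{-1}$. So, up to conjugation, we may move the sequence into any transversal meeting the leaf of $y$.

First move it into a transversal through $y$, with coordinate $s\in(-\epsilon,\epsilon)$, and let $s_n$ be the coordinate of $y_n$. Represent the image of $q$ by a loop $\eta_0$, and let $\eta_s$ be its displacements. Let $U$ be the set of $s$ for which $\eta_s$ is closed and contractible in its leaf. This set is open, because null-homotopies lift to nearby leaves. It does not contain $0$. By the definition of the topology of $\Mon(\F)$, it contains $s_n$ for large $n$. Passing to a subsequence, and reversing $s$ if necessary, we may assume that all $s_n$ are positive and lie in $U$.

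Let $a_n\in[0,s_n)$ be the left endpoint of the component of $U$ containing $s_n$. The path $\eta_{a_n}$ is closed, by continuity, and it is not contractible. By Novikov's theorem, the transversal enters a Reeb component $\RR_n$ at $a_n$. It cannot leave $\RR_n$ afterwards, because $\partial\RR_n$ is a single transversely oriented leaf. So all points of $(a_n,\epsilon)$ lie on non-compact leaves, whereas each $a_j$ lies on a compact leaf. Hence $a_j\leq a_n$ for all $j$ and $n$. The $a_n$ are therefore equal, and equal to $0$ since $s_n\to0$.

Thus $y$ lies on the boundary of a Reeb component $\RR$ whose interior contains the $y_n$. The loop $\eta_0$ is contractible in $\RR$ but not in $\partial\RR$, so it is a non-zero multiple of the meridian. A second conjugation moves the sequence into the transversal of the meridian fence.
\end{proof}

\begin{num}\head{Proof of Theorem \ref{th4}}
We saw in \ref{fences} that $P$ is integrable and that $\PL=0$. So $\Sigma_c$ is smooth by (CZ1). Recall that a Lie groupoid is Hausdorff if and only if its units are closed: if $g$ and $g'$ cannot be separated, then $g^{-1}g'$ is a limit of units.

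\emph{$\Sigma_c$ is Hausdorff.} Let $q\in\Sigma_c$ be a limit of units. If its image in $\Mon(\F)$ is a unit, the convergence takes place in $\pi^{-1}(K)\cong\nu^*\times\R$, and $q$ is a unit. Otherwise apply Lemma \ref{limits}. By continuity of the groupoid operations,
\[ \tilde g_{t_n}^{-r}=\tilde g_{t_n}^{-r}\,1_{x_{t_n}}\rmap \tilde g_0^{-r}q'\in\pi^{-1}(K). \]
By \eqref{gt}, the $\R$-component of the left-hand side is $rA(t_n)$. So $A(t_n)$ converges, contrary to Lemma \ref{growth}.

(iv)$\Rightarrow$(iii). Argue in the same way in $\Sigma_s$. If a limit of units is not a unit, then $g_{t_n}^{-r}=\exp(-r\lambda(t_n)\nu_{t_n})$ converges in $K\cong\nu^*$. Then $A'(t_n)=\lambda(t_n)-\kappa(t_n)$ converges, contrary to (iv).

(iii)$\Rightarrow$(i)$\Rightarrow$(ii). This follows from Theorem \ref{th3}.

(ii)$\Rightarrow$(iv). If $A'(t_n)$ were bounded along a sequence $t_n\to0$, then $A(t_n)$ would be bounded by \eqref{ode}. This contradicts Lemma \ref{growth}.

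\emph{Both cases occur.} There are only finitely many Reeb components. Indeed, they have disjoint interiors. Each of them is invariant under the forward or the backward flow of a fixed transverse vector field. So it contains a flow box over a leafwise disc of fixed radius, and the volumes of the components are bounded below.

Fix one component $\RR$. The space of its interior leaves is the circle $(0,t_0]/\psi$, on which $\phi\,dt$ defines a continuous 1-form. Add to $\omega$ a leafwise 2-form $\mu$ that is a non-negative multiple of $\omega$ and has compact support in the interior of $\RR$. The integrals of $\mu$ over the leaves define a smooth function $b\geq0$ on this circle. Every smooth $b\geq0$ arises in this way, as one sees using foliation charts and a partition of unity on the circle.

For small $t$, the loop $\gamma_t$ is simple, and the disc that it bounds contains the part of the support of $\mu$ lying in its leaf. This disc is positively oriented, since $A(t)>0$. Hence $A$ is replaced by $A+b$ for small $t$, and $\phi\,dt$ is replaced by $\phi\,dt+db$. As $\int_E\phi<0$, we can choose $b$ so that the new $\phi$ is negative everywhere. We can also choose $b$ so that it is positive somewhere.

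By Lemma \ref{growth}, making the first choice in every component gives (iv), and making the second choice in one component violates (iv). Both sign conditions on $\phi$ are $C^1$-open in $\omega$. \qed
\end{num}

\begin{remark}
Theorem 1.6 of \cite{AH} lists the absence of vanishing cycles among the necessary conditions for a Hausdorff integration. With the definitions used here, Theorem \ref{th4} shows that this condition is not necessary. The reason is visible in \eqref{gt}. Units that accumulate at $[\gamma_0]$ in $\Mon(\F)$ may escape to infinity in the conormal direction of $\Sigma_s$.
\end{remark}

\section{Special cases and examples}

\begin{ex}[\underline{Periods not seen by the source fibers}]\label{ex-circle}
Let $P=\R/\Z$ with the zero Poisson structure. For $a>0$, let $G=T^*P/a\Z\,dx$. This is a source-connected symplectic groupoid, and as a manifold it is a torus of area $a$. Its $\alpha$-fibers are circles, so they have no periods. Nevertheless, $G$ is prequantizable only if $a\in\Z$. So simple connectivity is needed in Main theorem \ref{main2}(ii).
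\end{ex}

\begin{ex}[\underline{Exact, but not prequantizable}]\label{ex-heis}
Let $P=\R^2/\Z^2$ with $\omega=a\,dx\wedge dy$, where $a\notin\Z$. Let $H$ be the integer Heisenberg group. Its center is generated by an element $z$ which is a commutator. Let $M$ be the quotient of $\R^2\times H$ in which $z$ is identified with $(1,0)\in\R^2$. This Lie group acts on $P$ through the translations of $\R^2$. The action groupoid $G=M\ltimes P$ is a Hausdorff symplectic groupoid, with $\Omega=\beta^*\omega-\alpha^*\omega$. On each component of $G$ the maps $\alpha$ and $\beta$ are homotopic, so $\Omega$ is exact.

Suppose that $G$ had a prequantization. The isotropy group of $G$ at $0$ is $H\times\Z$, where the second factor is generated by $w=(0,1)$. Since $w$ is central, the commutator of lifts $g\mapsto[\tilde g,\tilde w]$ is a homomorphism $H\times\Z\to\R/\Z$. It therefore vanishes on $z$.

On the other hand, $\tilde z$ and $\tilde w$ act by right multiplication on the circle bundle over the identity component $\R^2$ of $\alpha^{-1}(0)$. They preserve the connection, whose curvature there is $a\,dx\wedge dy$, and they cover the two unit translations. So their commutator is the holonomy around the unit square, which is $\pm a\neq0$ in $\R/\Z$. This is a contradiction.

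Hence $\Per(\Omega)=0$, while $\Perm(\Omega)\not\subset\Z$. So connectivity is needed in Main theorem \ref{main2}(i).
\end{ex}

\begin{ex}[\underline{An analytic counterexample}]
On $P=\R^3\setminus\{0\}$, with $r^2=x^2+y^2+t^2$, put
\[ \Lambda=\Big(1+\frac{t^2}{r^4}+\frac{t^3}{r^5}\Big)^{-1}\frac{\partial}{\partial x}\wedge\frac{\partial}{\partial y}. \]
The expression in parentheses is at least $1$, since $|t|\leq r$. The leaves are the horizontal planes, one of them punctured, so the results of \ref{fences} apply. The unit circles in these planes form a fence. Up to an overall sign,
\[ A(t)=\frac{2\pi}{3}\operatorname{sgn}(t)+2\pi-\frac{\pi t^2}{1+t^2}-\frac{2\pi t^3}{3(1+t^2)^{3/2}}\qquad(t\neq0). \]
Thus $A'$ extends continuously across $0$, while $A$ jumps. This is incompatible with \eqref{ode}.

So $\Omega$ is not exact, although it has no periods and every leaf is an exact symplectic manifold. In particular, the corollary of (CZ3) in \cite{CZ} on Poisson manifolds with exact leaves also requires the Hausdorff hypothesis.
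\end{ex}

\begin{ex}[\underline{The role of compactness}]
On the same manifold take $\Lambda=\frac{\partial}{\partial x}\wedge\frac{\partial}{\partial y}$. This bivector is homogeneous for a multiple of the Euler field. So its cohomology class vanishes, and it is integrable.

For the same fence as above, $A$ is constant. By \eqref{gt}, the units $1_{x_t}=g_t\exp(-\kappa(t)\nu_t)$ converge, as $t\to0$, to an arrow over the non-trivial class $[\gamma_0]$. So $\Sigma_s$ is not Hausdorff. Compactness is therefore needed in Main theorem \ref{main4}.
\end{ex}

\begin{ex}[\underline{Higher dimensions}]
Let $P$ be a closed 3-manifold as in Theorem \ref{th4} for which $\Omega$ is not exact. Let $Q$ be any closed manifold with the zero Poisson structure. Then $\Sigma_s(P\times Q)=\Sigma_s(P)\times T^*Q$. Its period groups vanish. Its symplectic form is not exact, because it is not exact on $\Sigma_s(P)\times\{\mathrm{pt}\}$. Hence, without its Hausdorff hypothesis, (CZ3) fails on closed manifolds of every dimension $\geq3$.
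\end{ex}

\end{document}
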